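\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\zm}{\zeta^{\mathfrak m}}
\newcommand{\IM}{I^{\mathfrak m}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dep}{dep}

\begin{document}
\title[Eulerian and reducible multiple zeta values]{Eulerian and reducible multiple zeta values\\ in characteristic zero}
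\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem of deciding which multiple zeta values are polynomials in Riemann zeta values goes back to Euler. We solve it for motivic multiple zeta values, up to finitely many indices in each depth: the only infinite families are $\zeta(a,\dots,a)$, $\zeta(a,1,\dots,1)$ and the double zeta values of odd weight. Consequently, in each depth at least two, all but finitely many Eulerian or zeta-like values have the form $\zeta(2n,\dots,2n)$. We also prove an effective converse to the parity theorem, and we classify the zeta-like values, with no exceptions and no bound on the depth, in a class containing about three quarters of the indices without the entry~$1$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine which classical multiple zeta values of a given depth can be evaluated by means of the Riemann zeta function. For positive integers $s_1,\dots,s_r$ with $s_1\ge2$, the multiple zeta value (MZV) of depth $r$ and weight $N=s_1+\dots+s_r$ is
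\[
\zeta(s_1,\dots,s_r)=\sum_{n_1>\dots>n_r\ge1}\frac1{n_1^{s_1}\cdots n_r^{s_r}}.
\]
It is called \emph{Eulerian} if it is a rational multiple of $(2\pi\sqrt{-1})^N$, and \emph{zeta-like} if it is a rational multiple of $\zeta(N)$. We call it \emph{reducible} if it lies in $\QQ[\zeta(2),\zeta(3),\zeta(5),\dots]$. Each of these properties implies the next.

Euler found that $\zeta(a,1)$ and the double zeta values of odd weight are reducible. In every depth, $\zeta(a,\dots,a)$ is reducible by the harmonic product, and is Eulerian for even $a$. The value $\zeta(a,1,\dots,1)$ is reducible by a formula of Aomoto and Drinfeld. Further evaluations are known, such as those of $\zeta(3,1,\dots,3,1)$ and $\zeta(2,\dots,2,3,2,\dots,2)$ (see \cite{BBB97, BBBL98, Z12}), but these families have finitely many members in each depth. Borwein and Girgensohn \cite{BG96} studied the reduction problem in depth three. Lara Rodr\'iguez and Thakur \cite[\S4]{LRT} searched numerically for zeta-like values in small depth, and left open whether there are any beyond the known ones.

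In positive characteristic, Chang, Papanikolas and Yu \cite{CPY} gave an effective criterion for a multizeta value to be Eulerian. They deduced that the property survives the removal of $s_1$. They pointed out that no description of the classical Eulerian indices had even been conjectured, and asked whether the truncation property has a classical analogue for indices without the entry $1$.

For real numbers these questions involve open problems in transcendence theory. We treat them for the motivic MZV's $\zm(\bs)$ of Brown \cite{B12}. Our theorems about $\zm(\bs)$ are unconditional. They hold for the real numbers $\zeta(\bs)$ if the period map is injective, as Grothendieck's period conjecture predicts. Brown's work gives a test for any single index, and depths two and three have been studied in detail (see \cite{GKZ06, MT, Mem25}). The difficulty is to handle infinitely many indices at once in arbitrary depth, because the test produces linear combinations of MZV's which might vanish for reasons not visible in the indices.

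Our main result (Theorem~\ref{T:main}) is that in each depth only finitely many reducible motivic MZV's lie outside the three classical families. It follows (Theorem~\ref{T:zetalike}) that in each depth $r\ge2$ all but finitely many zeta-like values are of the form $\zm(2n,\dots,2n)$. In particular the truncation property of \cite{CPY} holds with finitely many exceptions in each depth, whether or not $1$ occurs in the index.

Two further results come from the same methods. The parity theorem \cite{Ts04, IKZ06, P17} lowers the depth of an MZV by one when its weight and depth have opposite parity. Theorem~\ref{T:parity} shows that no other lowering of the depth is possible once one entry is at least $4r^3$, provided the index is neither constant nor a palindrome of even length. Theorem~\ref{T:noones} classifies the zeta-like values completely, in all depths, for a large class of indices without $1$. We do not determine the finite exceptional sets in depth $r\ge3$, and we do not settle the question of \cite{CPY} for every index; see \S\ref{S:open}.

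The proofs use Brown's derivations $\partial_3,\partial_5,\dots$, which commute with one another on reducible elements. We encode their $(r-1)$-fold products in a polynomial, as in \cite{B21}. This polynomial is a short sum of shifted powers of one variable, and the coefficient at the extreme shift is a coefficient in a free Lie algebra. A theorem of Duchamp and Thibon \cite{DT89} tells us when that coefficient is nonzero, and a theorem of Garc\'ia-Marco and Koiran \cite{GK17} prevents the other shifts from cancelling it. Palindromes of even length are invisible to this argument. For them we apply fewer derivations and then estimate real periods.

In \S\ref{S:prelim} we derive the formulas we need and state the main theorem. Its proof occupies \S\ref{S:general} and \S\ref{S:pal}. The applications to Eulerian and zeta-like values and to the parity theorem are in \S\ref{S:app}.

\section{Preliminaries and the main result}\label{S:prelim}

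\subsection{Notation}
An \emph{index} is a finite sequence $\bs=(s_1,\dots,s_r)$ of positive integers. It is \emph{admissible} if it is empty or $s_1\ge2$.

\medskip
\begin{tabular}{l@{\ $=$\ }l}
$\dep\bs$ & $r$, the depth of $\bs$.\\
$|\bs|$ & $s_1+\dots+s_r$, the weight of $\bs$.\\
$\bar\bs$ & $(s_r,\dots,s_1)$.\\
$\{a\}^i$ & the entry $a$ repeated $i$ times.\\
$\rho(\bs)$ & the binary word $10^{s_r-1}\cdots10^{s_1-1}$.\\
$[\bs](p_1,\dots,p_r)$ & $\prod_i p_i^{s_i-1}/(s_i-1)!$, extended linearly in $\bs$.
\end{tabular}
\medskip

An index is \emph{constant} if all its entries are equal. It is an \emph{even palindrome} if $\bar\bs=\bs$ and $\dep\bs$ is even.

\subsection{Motivic multiple zeta values}
We recall what we need from \cite[\S\S2--3]{B12}, where indices are written in the opposite order. The graded $\QQ$-algebra $\cH$ is spanned by elements $\IM(a_0;a_1\cdots a_N;a_{N+1})$ of weight $N$, with $a_i\in\{0,1\}$. They satisfy the shuffle product formula. For $N\ge1$ they vanish if $a_0=a_{N+1}$ or $a_1=\dots=a_N$. Reversing the sequence $a_0,\dots,a_{N+1}$ multiplies them by $(-1)^N$. One puts $\zm(\bs)=\IM(0;\rho(\bs);1)$. There is an algebra homomorphism $\per:\cH\to\RR$ with $\per\zm(\bs)=\zeta(\bs)$ for admissible $\bs$.

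For each odd $n\ge3$ fix a linear form $\lambda_n$ on $\cH_n$ which kills products of elements of positive weight and satisfies $\lambda_n\zm(n)=1$. Composing Brown's operator $D_n$, which comes from Goncharov's coproduct, with $\lambda_n$ gives a derivation $\partial_n$ of $\cH$. It sends $\IM(a_0;a_1\cdots a_N;a_{N+1})$ to
\begin{equation}\label{E:Brown}
\sum_{p=0}^{N-n}\lambda_n\IM(a_p;a_{p+1}\cdots a_{p+n};a_{p+n+1})\cdot
\IM(a_0;a_1\cdots a_pa_{p+n+1}\cdots a_N;a_{N+1}).
\end{equation}
Subscripts of $\partial$ will always be odd and at least $3$.

We call an element of $\cH$ \emph{reducible} if it lies in $\QQ[\zm(2),\zm(3),\zm(5),\dots]$. We call $\zm(\bs)$ \emph{zeta-like} if it lies in $\QQ\zm(|\bs|)$, and \emph{Eulerian} if moreover $|\bs|$ is even. Since $\partial_n\zm(j)=\delta_{nj}$, we have two basic facts.
\begin{itemize}
\item The $\partial_n$ preserve the ring of reducible elements and commute on it.
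\item If $\zm(\bs)$ is zeta-like, then $\partial_n\zm(\bs)=0$ for all $n<|\bs|$.
\end{itemize}

\subsection{The derivations in terms of indices}
For a nonempty index $\bc$ put
\[
\kappa_n(\bc)=\lambda_n\IM\bigl(0;0^{\,n-|\bc|}\rho(\bc);1\bigr)
\]
if $|\bc|\le n$, and $\kappa_n(\bc)=0$ otherwise.

\begin{lemma}\label{L:removal}
For admissible $\bs$ we have
\begin{equation}\label{E:removal}
\begin{split}
\partial_n\zm(\bs)={}&\sum_{\bs=(\bx,\bc,k,\by)}\kappa_n(\bc)\,\zm(\bx,k+|\bc|-n,\by)\\
&-\sum_{\bs=(\bx,k,\bc,\by)}\kappa_n(\bar\bc)\,\zm(\bx,k+|\bc|-n,\by)
+\sum_{\substack{\bs=(\bx,\bc)\\|\bc|=n}}\kappa_n(\bc)\,\zm(\bx).
\end{split}
\end{equation}
Here $\bc$ is nonempty, $k$ is a single entry, and the first two sums are restricted to $k+|\bc|-n\ge2$. Moreover
\begin{equation}\label{E:kappa}
\kappa_n(a)=(-1)^{a-1}\binom{n-1}{a-1},\qquad
\kappa_n(a,b)=-\tfrac12\bigl(\kappa_n(a+b)+\kappa_n(a)-\kappa_n(b)\bigr),
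\end{equation}
the second formula being valid for $a+b\le n$.
\end{lemma}

\begin{proof}
A subsequence contributes to \eqref{E:Brown} only if its endpoints differ and its interior contains a $1$. If it starts with $0$, it is $(0;0^j\rho(\bc);1)$ for a block $\bc$ of consecutive entries of $\bs$, where $j=n-|\bc|$. This gives the third sum when $p=0$ and the first sum when $p>0$. If it starts with $1$, it is the reverse of $(0;0^j\rho(\bar\bc);1)$. This gives the second sum.

Shuffling with $\IM(0;0;1)=0$ gives
\[
(n-a)\kappa_n(a)=-a\kappa_n(a+1),\qquad
(n-a-b)\kappa_n(a,b)=-a\kappa_n(a+1,b)-b\kappa_n(a,b+1),
\]
for $a<n$ and $a+b<n$ respectively. The first recursion and $\kappa_n(n)=1$ give the formula for $\kappa_n(a)$. Each of $\kappa_n(a+b)$, $\kappa_n(a)$, $\kappa_n(b)$ satisfies the second recursion. So it remains to treat $a+b=n$, where the assertion is
\begin{equation}\label{E:Euler}
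\kappa_n(a,b)=-\tfrac12\Bigl(1+(-1)^b\binom nb\Bigr).
\end{equation}
For $a\ge2$ this is the coefficient of $\zeta(n)$ in Euler's evaluation of $\zeta(a,b)$. That evaluation follows from the double shuffle relations and hence holds in $\cH$ (see \cite{GKZ06, MT}). For $a=1$, shuffling $\zm(n-1)$ with $\IM(0;1;1)=0$ and using the sum formula gives $\kappa_n(1,n-1)=-1-\kappa_n(n-1,1)=-(n+1)/2$, as required.
\end{proof}

Thus each term of \eqref{E:removal} \emph{deletes} a block $\bc$ of weight at most $n$, and those in the first two sums also \emph{lower} a neighbouring entry $k$ by $n-|\bc|$.

\begin{remark}\label{R:constant}
The terms in which $\bc$ and $k$ together form a constant block cancel between the first and second sums. We always discard them.
\end{remark}

\subsection{Generating polynomials}\label{S:gen}
The terms of \eqref{E:removal} which delete a single entry add up to $\zm(\delta_n\bs)$, where $\delta_n\bs$ is the formal combination
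\begin{equation}\label{E:delta}
\begin{split}
\delta_n\bs={}&\sum_{i=1}^{r-1}\bigl(\kappa_n(s_i)-\kappa_n(s_{i+1})\bigr)(s_1,\dots,s_i+s_{i+1}-n,\dots,s_r)\\
&+\mathbf 1_{s_r=n}\,(s_1,\dots,s_{r-1}).
\end{split}
\end{equation}
Terms with $s_i+s_{i+1}-n\le0$ are omitted, and those with $s_i+s_{i+1}-n=1$ have coefficient zero.

We use a form of the polynomial representation of the depth-graded Ihara action (cf.\ \cite{B21}). For a polynomial $\phi$ in $r$ variables put
\[
(T_u\phi)(p_1,\dots,p_{r-1})=\phi(p_1,\dots,p_{r-1},u)+\sum_{i=1}^{r-1}\bigl(\phi(\dots,u,p_i-u,\dots)-\phi(\dots,p_i-u,u,\dots)\bigr),
\]
where the displayed pair replaces $p_i$. By the binomial theorem, for odd $n\ge3$ the coefficient of $u^{n-1}/(n-1)!$ in $T_u[\bs]$ is $[\delta_n\bs]$. At $u=0$ the sum telescopes to $[\bs](0,p_1,\dots,p_{r-1})$, which is zero for admissible $\bs$. Iterating the operator $\frac12(T_u+T_{-u})$ gives, for $d<r$,
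\begin{equation}\label{E:gen}
\sum_{\bn=(n_1,\dots,n_d)}[\bn](u_1,\dots,u_d)\,[\delta_{n_d}\cdots\delta_{n_1}\bs](p_1,\dots,p_{r-d})=2^{-d}\sum_{\mathbf q}\pm[\bs](\mathbf q).
\end{equation}
On the left the $n_i$ are odd and at least $3$. On the right $\mathbf q$ is obtained from $(p_1,\dots,p_{r-d})$, in all possible ways, by making one \emph{move} for each $i=d,d-1,\dots,1$ in turn. Move $i$ consists of choosing $v=\pm u_i$ and doing one of the following:
\begin{itemize}
\item append $v$ on the right, with sign $+$;
\item split a coordinate $z$ into $(v,z-v)$, with sign $+$;
\item split a coordinate $z$ into $(z-v,v)$, with sign $-$.
\end{itemize}
So $\mathbf q$ has coordinates $p_1-f_1,\dots,p_{r-d}-f_{r-d}$, in this order, together with $d$ further coordinates. These further coordinates and the $f_j$ are linear forms in the $u_i$, and each $f_j$ has coefficients in $\{0,1,-1\}$.

\subsection{The main theorem}

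\begin{theorem}\label{T:main}
Let $r\ge2$. With finitely many exceptions, every admissible index $\bs$ of depth $r$ for which $\zm(\bs)$ is reducible has one of the following forms:
\begin{enumerate}
\item[(a)] $\bs=(a,a,\dots,a)$;
\item[(b)] $\bs=(a,1,\dots,1)$;
\item[(c)] $\bs=(a,b)$ with $a+b$ odd.
\end{enumerate}
For $r=2$ the exceptions are $(4,2)$ and $(2,4)$.
\end{theorem}

\section{Proof of Theorem~\ref{T:main}: the general case}\label{S:general}

\subsection{Depth two}
All motivic MZV's of weight $6$ are reducible. By the harmonic product, $\zm(a,b)$ is reducible if and only if $\zm(b,a)$ is, for $a,b\ge2$. So let $2\le a<b$ with $N=a+b\ge8$ even. By \eqref{E:delta}, $\partial_{N-3}\partial_3\zm(b,a)$ is $2$ if $a=2$ and is $0$ otherwise. On the other hand
\[
\bigl|\partial_3\partial_{N-3}\zm(b,a)\bigr|=\binom{N-4}{a-1}-\binom{N-4}{a-3}=\frac{b-a}{N-2}\binom{N-2}{a-1}\ge N-4\ge4 .
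\]
Hence $\zm(b,a)$ is not reducible. This proves the theorem for $r=2$.

\subsection{An effective criterion}
We use two published results.

\begin{theorem}[Duchamp--Thibon \cite{DT89}]\label{T:DT}
A word of length at least two has coefficient zero in every Lie polynomial over $\QQ$ if and only if it is a power of one letter or a palindrome of even length.
\end{theorem}

\begin{theorem}[Garc\'ia-Marco--Koiran {\cite[\S4]{GK17}}]\label{T:GK}
Suppose that $\sum_{i=1}^D\alpha_i(p-f_i)^{e_i}=0$ in $\RR[p]$, where the pairs $(f_i,e_i)$ are distinct and the $\alpha_i$ are nonzero. Then $\max_i e_i<2D-2$.
\end{theorem}

\begin{proposition}\label{P:large}
Let $\bs$ be admissible of depth $r\ge2$, and neither constant nor an even palindrome. Let $K\ge4r^3$ be an entry of $\bs$.
\begin{enumerate}
\item[(a)] There are $n_1,\dots,n_{r-1}$ and $N'\ge2$ with $\partial_{n_{r-1}}\cdots\partial_{n_1}\zm(\bs)\in\QQ^\times\zm(N')$.
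\item[(b)] If $\zm(\bs)$ is reducible, then $K$ occurs only once in $\bs$, and $\bs=(\{a\}^i,K,\{b\}^j)$ for some $a,b,i,j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P(\bu;p)$ be the polynomial \eqref{E:gen} for $d=r-1$. If $r-1$ derivations applied to $\zm(\bs)$ leave an element of positive weight, then each step must delete exactly one entry. So the coefficients of $P$ record these elements. Thus (a) says that $P\ne0$, and the hypothesis of (b) implies that $P$ is symmetric in $\bu=(u_1,\dots,u_{r-1})$.

Specialize $\bu$ to a point of $\{1,\dots,r\}^{r-1}$ and put $F=\sum u_i\le r(r-1)$. The right side of \eqref{E:gen} writes $P$ as a combination of powers $(p-f)^{k-1}$, where $k$ is an entry of $\bs$ and $f\in\ZZ$ satisfies $|f|\le F$. There are at most $D=r(2F+1)$ such pairs $(f,k)$, and $K-1\ge2D-2$.

We have $f=F$ exactly when every move takes $v=+u_i$ and splits the coordinate containing $p$. Hence the coefficient of $(p-F)^{K-1}$ in this combination is $2^{1-r}\Lambda(\bu)/(K-1)!$, where
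\[
\Lambda(\bu)=\sum_{\ba=(a_1,\dots,a_{r-1})}\bigl\langle\bs,[X_{a_{r-1}},[\dots,[X_{a_1},X_K]\dots]]\bigr\rangle\,[\ba](\bu).
\]
Here $X_1,X_2,\dots$ are noncommuting letters, and $\langle\bs,\cdot\rangle$ is the coefficient of $X_{s_1}\cdots X_{s_r}$.

By Theorem~\ref{T:GK}, if $P=0$ then $\Lambda$ vanishes on $\{1,\dots,r\}^{r-1}$. Each variable occurs in $\Lambda$ with at most $r$ different exponents, namely the $s_i-1$. Descartes' rule of signs, applied to one variable at a time, then gives $\Lambda=0$. Applying the same argument to $P(\bu;p)-P(\tau\bu;p)$, for a permutation $\tau$, shows that if $P$ is symmetric then so is $\Lambda$.

By Theorem~\ref{T:DT}, $X_{s_1}\cdots X_{s_r}$ occurs in some Lie monomial. This monomial involves $X_K$, so by the Jacobi identity it is a combination of the brackets appearing in $\Lambda$. Hence $\Lambda\ne0$, which proves (a).

Now suppose that $\Lambda$ is symmetric. If $K$ occurred twice in $\bs$, every $\ba$ with nonzero coefficient would contain $K$. By symmetry we could take $a_1=K$, and then the bracket is zero. So $\bs=(\bc,K,\bc')$ with $K$ occurring once. The coefficient of $[\ba]$ in $\Lambda$ is then $(-1)^{\dep\bc'}$ times the number of ways of writing $\ba$ as a shuffle of $\bar\bc$ and $\bc'$. By symmetry, both the increasing and the decreasing rearrangement of $(\bc,\bc')$ are such shuffles. Therefore $\bc$ and $\bc'$ are constant.
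\end{proof}

\subsection{One large entry between constant blocks}

\begin{proposition}\label{P:one}
Fix $a,b,i,j$ with $r=i+j+1\ge3$, such that the indices $\bs=(\{a\}^i,K,\{b\}^j)$ are admissible and not of the form $(K,1,\dots,1)$. Then $\zm(\bs)$ is reducible for only finitely many $K$.
\end{proposition}

\begin{proof}
If $i=0$ or $j=0$ we take $a=b$. Then $M=\max(a,b)\ge2$. Suppose that $\zm(\bs)$ is reducible for infinitely many $K$ of one parity. Fix an odd $\mu>M$, and put $x=\kappa_\mu(a)\ne0$ and $z=-\kappa_\mu(b)\ne0$.

For large $K$, by Remark~\ref{R:constant}, $\partial_\mu$ only deletes copies of $a$ or of $b$ and lowers the large entry. Its coefficients do not depend on $K$. Deleting one $a$ on the left has coefficient $x$, and deleting one $b$ on the right has coefficient $z$. We write $*$ for the large entry, which is determined by the weight.

\smallskip
\textbf{Case (I)}. $|\bs|\equiv r\pmod2$. The element $v=\partial_\mu^{r-2}\zm(\bs)$ is reducible of even weight. Up to a term of depth one,
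\[
v=\alpha\,\zm(a,*)+\beta\,\zm(*,b),\qquad
\alpha=\tbinom{r-2}{i-1}x^{i-1}z^j,\quad\beta=\tbinom{r-2}{i}x^iz^{j-1}.
\]
If $n,\nu>M$ are odd and $n+\nu$ is the weight of $v$, then
\[
\partial_n\partial_\nu v=\alpha\kappa_\nu(a)-\beta\kappa_\nu(b)=:Q(\nu).
\]
If $a\ne b$ then $\alpha\beta\ne0$, and if $a=b$ then $\alpha-\beta=\pm\binom{r-1}ix^{r-2}\ne0$. So $Q$ is a polynomial of degree $M-1\ge1$. But reducibility gives $Q(\nu)=Q(n)$ for fixed $\nu$ and infinitely many $n$, a contradiction.

\smallskip
\textbf{Case (II)}. $|\bs|\not\equiv r\pmod2$. Now $v=\partial_\mu^{r-3}\zm(\bs)$ is reducible of even weight. Up to fixed multiples of $\zm(a,*)$, $\zm(*,b)$ and $\zm(*)$,
\begin{gather*}
v=\alpha\,\zm(a,a,*)+\beta\,\zm(a,*,b)+\gamma\,\zm(*,b,b),\\
\alpha=\tbinom{r-3}{i-2}x^{i-2}z^j,\quad\beta=\tbinom{r-3}{i-1}x^{i-1}z^{j-1},\quad\gamma=\tbinom{r-3}{i}x^iz^{j-2}.
\end{gather*}
Let $n,\nu>2M$ be odd, with $n+\nu$ the weight of $v$. By \eqref{E:removal}, $\partial_n\partial_\nu v$ equals $\alpha P_1+\beta P_2+\gamma P_3$ plus a polynomial in $\nu$ of degree less than $M$, where
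\begin{align*}
P_1&=\kappa_\nu(a)\kappa_n(a,n-a)+\kappa_\nu(a,a),\\
P_2&=\kappa_\nu(a)\kappa_n(n-b,b)-\kappa_\nu(b)\kappa_n(a,n-a),\\
P_3&=-\kappa_\nu(b)\kappa_n(n-b,b)-\kappa_\nu(b,b).
\end{align*}
By \eqref{E:kappa} and \eqref{E:Euler}, $\partial_n\partial_\nu v$ is given by a polynomial $Q(n,\nu)$ independent of $K$. The equality $Q(n,\nu)=Q(\nu,n)$ holds at unboundedly many points on each of infinitely many parallel lines. So $Q$ is symmetric.

Put $m_{ab}=n^a\nu^{b-1}/(a!\,(b-1)!)$. The homogeneous parts of highest degree of $2P_1$, $2P_2$, $2P_3$ are
\[
-m_{aa}+\frac{\nu^{2a-1}}{(2a-1)!},\qquad(-1)^{a+b}(m_{ab}+m_{ba}),\qquad-m_{bb}-\frac{\nu^{2b-1}}{(2b-1)!}.
\]
Let $M\ge M'$ be the two largest entries of $(\{a\}^i,\{b\}^j)$, counted with multiplicity. Then $Q$ has degree at most $M+M'-1$, and the monomial $n^M\nu^{M'-1}$ occurs in it. Indeed, for $a\ne b$ exactly one of $\alpha P_1,\beta P_2,\gamma P_3$ has this degree, and for $a=b$ we have $\alpha-2\beta+\gamma=\pm\binom{r-1}ix^{r-3}\ne0$. The list above, with $M\ge2$, shows that $n^{M'-1}\nu^M$ does not occur in $Q$. This contradicts symmetry.
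\end{proof}

We can now prove Theorem~\ref{T:main} for indices of depth $r\ge3$ which are not even palindromes. Let $\zm(\bs)$ be reducible, with $\bs$ non-constant and with largest entry $K\ge4r^3$. By Proposition~\ref{P:large}(b), $\bs=(\{a\}^i,K,\{b\}^j)$ and $K$ occurs once. If another entry were at least $4r^3$, it would also occur once and have constant blocks on both sides. This is impossible for $r\ge3$. So there are finitely many possibilities for $(\{a\}^i,\{b\}^j)$, and Proposition~\ref{P:one} applies to each of them unless $\bs=(K,1,\dots,1)$.

\section{Proof of Theorem~\ref{T:main}: even palindromes}\label{S:pal}

\subsection{Limits of periods}
In this section we consider sequences of admissible indices
\begin{equation}\label{E:shape}
\bs=(\bc_0,k_1,\bc_1,k_2,\dots,k_l,\bc_l),\qquad l\ge1,
\end{equation}
in which the $\bc_j$ are fixed and possibly empty, and every $k_j$ tends to infinity. We call the $k_j$ \emph{large} and the other entries \emph{small}. Limits are taken along the sequence, and we pass to subsequences freely. Put
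\[
\bk=(k_1,\dots,k_l),\quad d_j=\dep\bc_j,\quad d=\sum_jd_j,\quad y_0=l,\quad y_j=l+1-j\ \ (1\le j\le l),
\]
and
\[
\epsilon(\bs)=\sum_{j=0}^ld_jy_j=\sum_{t=1}^l(d_0+\dots+d_t).
\]
By dominated convergence, the series $\zeta(\bk)$ is asymptotic to its first term:
\begin{equation}\label{E:asym}
\zeta(\bk)\sim y_1^{-k_1}\cdots y_l^{-k_l}.
\end{equation}

\begin{lemma}\label{L:limit}
\begin{enumerate}
\item[(a)] Any fixed product of $d+1$ derivations $\partial_n$ eventually kills $\zm(\bs)$.
\item[(b)] For fixed $\bn=(n_1,\dots,n_d)$, the limit
$\theta(\bn)=\lim\per\bigl(\partial_{n_d}\cdots\partial_{n_1}\zm(\bs)\bigr)/\zeta(\bk)$
exists. The series $\Theta_{\bs}(\bu)=\sum_{\bn}\theta(\bn)[\bn](\bu)$ satisfies
\[
\Theta_{\bs}(u,\dots,u)=(-1)^{d-d_0}C\,u^{w-d}\exp(-\epsilon(\bs)u)+\sum_{f<\epsilon(\bs)}R_f(u)\exp(-fu).
\]
Here $C>0$, $w$ is the sum of the small entries, the $R_f$ are polynomials, and the sum is finite.
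\item[(c)] If $\Theta_{\bs}$ is symmetric, then every $\bc_j$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
A fixed derivation deletes only small entries, at least one of them, and leaves the large entries large. This gives (a). It also shows that in (b) we may replace each $\partial_{n_i}$ by $\delta_{n_i}$, so that \eqref{E:gen} applies.

A term $[\bs](\mathbf q)$ of \eqref{E:gen} eventually contributes nothing to a fixed monomial in $\bu$, unless for every $j$ the coordinate $p_j-f_j$ is in the position of $k_j$. For the remaining terms, use
\[
[k_j](p_j-f_j)=\sum_{\alpha}\frac{(-f_j)^\alpha}{\alpha!}\,[k_j-\alpha](p_j).
\]
By \eqref{E:asym}, lowering $k_j$ by $\alpha$ multiplies the period by $y_j^\alpha$ in the limit. So the limits $\theta(\bn)$ exist, and $\Theta_{\bs}$ is obtained from the remaining terms by replacing each factor $[k_j](p_j-f_j)$ by $\exp(-y_jf_j)$. Hence $\Theta_{\bs}$ is a finite sum $\sum_{\xi\in\ZZ^d}R_\xi(\bu)\exp(-\xi\cdot\bu)$ with polynomials $R_\xi$. In a given term, $\xi_i=\pm y_j$ if move $i$ splits the coordinate containing $p_j$ with $v=\pm u_i$, and $\xi_i=0$ otherwise.

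Each move adds one coordinate to one of the $l+1$ gaps between the coordinates containing the $p_j$. Exactly $d_j$ moves add to the $j$-th gap. For such a move $\xi_i\le y_j$. Equality holds only if $v=+u_i$ is inserted directly to the right of the coordinate containing $p_j$ (for $j\ge1$), or directly to the left of the one containing $p_1$ (for $j=0$). So $\sum\xi_i\le\epsilon(\bs)$. Terms with equality exist, all of them have sign $(-1)^{d-d_0}$, and in each of them the small entries are evaluated at a permutation of $u_1,\dots,u_d$. This proves (b).

For (c), take $\xi$ from a term with $\sum\xi_i=\epsilon(\bs)$, so that $R_\xi\ne0$. Fix $j$. For every monomial $[\ba](\bu)$ in $R_\xi$, the sequence $(a_i)_{\xi_i=y_j}$ contains $\bc_j$ as a subsequence (or $\bar\bc_0$, if $j=0$). If $\Theta_{\bs}$ is symmetric, then $R_\xi$ is invariant under the permutations fixing $\xi$. So we may take this sequence to be increasing, and also to be decreasing. Hence $\bc_j$ is constant.
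\end{proof}

Suppose now that infinitely many non-constant even palindromes of depth $r$ give reducible values. We extract a sequence of the form \eqref{E:shape}. Then $\bk$ is an even palindrome, so $l$ is even. Since the derivations commute on $\zm(\bs)$, Lemma~\ref{L:limit}(c) gives $\bc_j=\{a_j\}^{d_j}$. Let $M\ge1$ be an upper bound for the small entries. We derive a contradiction in each of three cases.

\subsection{Two unequal large entries are adjacent}
In this case $l\ge4$. Let $\sigma$ be the least sum of two adjacent unequal large entries, and let $n$ be the odd one of $\sigma-2$ and $\sigma-3$. We may assume that in each term of \eqref{E:removal} the lowered entry is constant or tends to infinity.

A term of $\partial_n\zm(\bs)$ has at most $d+1$ small entries. It has $d+1$ only if $k$ and the entries of $\bc$ are all large and $k+|\bc|-n$ is bounded. In that case the block formed by $\bc$ and $k$, which is non-constant by Remark~\ref{R:constant}, contains an adjacent pair of sum at least $\sigma$. So it contains nothing else. The terms with $d+1$ small entries therefore add up to
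\[
\sum_{j\in J}\bigl(\kappa_n(k_j)-\kappa_n(k_{j+1})\bigr)\zm(\bs_j).
\]
Here $J\ne\emptyset$ is the set of $j$ such that $d_j=0$, $k_j\ne k_{j+1}$, and $e_j=k_j+k_{j+1}-n$ is bounded. The index $\bs_j$ is obtained by replacing $(k_j,k_{j+1})$ by $e_j$. The coefficients are nonzero, because $k_j\ne k_{j+1}$, both are eventually less than $n$, and $e_j\ge2$.

Multiply the $j$-th coefficient by the MZV of the large entries of $\bs_j$, divide by the largest absolute value of these products, and pass to the limit. We get real numbers $\omega_j$, not all zero. Let $g$ be a fixed product of $d+1$ derivations. By reducibility and Lemma~\ref{L:limit}(a), eventually $g\partial_n\zm(\bs)=\partial_ng\zm(\bs)=0$. Also $g$ eventually kills the terms with at most $d$ small entries. Hence
\[
\sum_{j\in J}\omega_j\Theta_{\bs_j}=0.
\]

Now
\[
\epsilon(\bs_j)=\sum_{1\le t\le j-2}(d_0+\dots+d_t)+\sum_{\max(1,j-1)\le t\le l-2}(1+d_0+\dots+d_{t+2}).
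\]
This expression takes the same value at $j=1$ and $j=2$, and is strictly decreasing for $j\ge2$. Consider the least $j$ with $\omega_j\ne0$. By Lemma~\ref{L:limit}(b), the leading term of $\omega_j\Theta_{\bs_j}(u,\dots,u)$ can be cancelled only if $j=1$, $2\in J$, $\omega_2\ne0$ and $e_1=e_2$. Then $k_1=k_3$, so $\omega_1$ and $\omega_2$ have opposite signs. But $\bs_1$ begins with $d_0+1$ small entries and $\bs_2$ with $d_0$, so the leading terms of $\Theta_{\bs_1}$ and $\Theta_{\bs_2}$ also have opposite signs. The two contributions therefore do not cancel, a contradiction.

\subsection{Adjacent large entries are equal, and $l\ge4$}
Here $d\ge1$, since $\bs$ is not constant. Put $m=\min k_j$. We may assume that the parity of $m$ is fixed, that $e_j=k_j-m$ is constant for $j$ in a set $J$, and that $k_j-m\to\infty$ for $j\notin J$. Let $\bk_j$ be $\bk$ with $k_j$ removed.

Fix an odd $\mu>2M+\max_{j\in J}e_j$. Let $x_j$ be the operator which lowers $k_j$ by one, and put $x_0=x_{l+1}=0$. By \eqref{E:delta}, $\partial_\mu^d\zm(\bs)$ is a fixed nonzero multiple of $\zm(F\bk)$, where
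\[
F=\prod_{j=0}^l\bigl(x_j^{\mu-a_j}-x_{j+1}^{\mu-a_j}\bigr)^{d_j}.
\]
For $j\in J$ put
\[
E_j=\deg_{x_j}F-e_j=d_{j-1}(\mu-a_{j-1})+d_j(\mu-a_j)-e_j,\qquad W=\max_{j\in J}m^{E_j}\zeta(\bk_j).
\]
Let $\omega_j=\lim m^{E_j}\zeta(\bk_j)/W$ for $j\in J$, and $\omega_j=0$ for $j\notin J$. The maximal run of adjacent large entries containing $k_j$ is constant, and one of its ends $k_{j'}$ is next to a small entry. For $j\in J$ we then have $\bk_{j'}=\bk_j$ and $E_{j'}>M$. Thus
\begin{equation}\label{E:small}
m^M\zeta(\bk_j)=o(W)\qquad(j\in J).
\end{equation}

Fix a large $t$ such that $n=m+t$ is odd. We compare $\partial_\mu^d\partial_n\zm(\bs)$ with $\partial_n\partial_\mu^d\zm(\bs)$.

In the first, only the terms of $\partial_n\zm(\bs)$ with at least $d$ small entries matter. A deleted block contains at most one large entry, because $n<2m$. So such a term either deletes a single $k_j$ with $j\in J$, or deletes a single small entry and lowers some $k_j$ with $j\in J$ to a small entry. Its coefficient is $O(m^{t+M})$, and its large entries differ from those of $\bk_j$ by bounded amounts. By Lemma~\ref{L:limit}(b) and \eqref{E:small}, the period of $\partial_\mu^d\partial_n\zm(\bs)$ is $o(m^tW)$. By reducibility, so is the period of $\partial_n\zm(F\bk)$.

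In $\partial_n\zm(F\bk)$ each term deletes a single entry $k_j-\alpha$ with $j\in J$. We have $\kappa_n(k_j-\alpha)\sim(-m)^h/h!$, where $h=t+\alpha-e_j\le t+E_j$. Let $F_j$ be the leading coefficient of $F$ as a polynomial in $x_j$, evaluated at $x_i=l-i$ for $1\le i<j$ and at $x_i=l+1-i$ for $j<i\le l$. These values are positive and distinct, so $F_j\ne0$. Divide the period by $m^tW$ and use \eqref{E:asym}. In the limit,
\[
\sum_{j\in J}(-1)^{E_j}\omega_jF_j\,\frac{(l-j)^{t+E_j}-\mathbf 1_{j>1}(l-j+1)^{t+E_j}}{(t+E_j)!}=0 .
\]

This holds for all large $t$ of one parity. On such $t$ the functions $y^{t+E}/(t+E)!$, for $y>0$ and $E\in\ZZ$, are linearly independent. For $1\le j<l$, the base $y=l-j$ occurs only in the $j$-th and $(j+1)$-st terms. Since some $\omega_j$ is nonzero, all of them are, and
\[
E_j=E_{j+1},\qquad\frac{F_{j+1}}{F_j}=\frac{\omega_j}{\omega_{j+1}}=(l-j)^{e_j-e_{j+1}}\qquad(1\le j<l).
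\]

These equalities hold for every large odd $\mu$. The first gives $d_{j-1}=d_{j+1}$. For $2\le j<l$, the definition of $F$ gives
\[
\lim_{\mu\to\infty}|F_{j+1}/F_j|^{1/\mu}=(l-j+1)^{d_{j-1}}\big/(l-j)^{d_{j+1}} .
\]
By the second equality this limit is $1$, so $d_{j-1}=0$. Since $l\ge4$ we get $d_1=d_2=0$, and then every $d_j$ is zero. This contradicts $d\ge1$.

\subsection{The case $l=2$}
Here $\bs=(\{a\}^i,K,\{b\}^j,K,\{a\}^i)$, with $j$ even and $d=2i+j\ge2$. We may fix $t\in\{0,1\}$ such that $n=K+t$ is odd. Fix an odd $\mu>3M$, and expand
\begin{equation}\label{E:comm}
0=\partial_n\partial_\mu^{d-1}\zm(\bs)-\partial_\mu^{d-1}\partial_n\zm(\bs)
\end{equation}
by \eqref{E:removal}. The weight $N'$ of this expression is $K$ plus a constant, and so is positive. Since $\dep\bs=d+2$, every deleted block in a surviving term has depth at most two.

The steps $\partial_\mu$ have coefficients independent of $K$. By \eqref{E:kappa}, the coefficient of the step $\partial_n$ is a polynomial in $K$. Its degree is less than $2M$ if the deleted block consists of small entries. Its degree is exactly $t+\alpha$ if the block contains a large entry $K-\alpha$. In either case one large entry remains. So \eqref{E:comm} takes the form
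\[
0=C(K)\zm(N')+\sum_eA_e(K)\zm(N'-e,e)+\sum_{e\ge2}B_e(K)\zm(e,N'-e),
\]
with finitely many polynomials $A_e,B_e,C$. Taking periods gives $\sum_{y\ge1}y^{-N'}Q_y(K)=0$, where
\[
Q_y=C+\sum_ey^e\Bigl(A_e\sum_{0<x<y}x^{-e}+B_e\sum_{x>y}x^{-e}\Bigr).
\]
The $Q_y$ have bounded degree, and their coefficients grow at most polynomially in $y$. The first nonzero $Q_y$ would therefore dominate the sum as $K\to\infty$. Hence $Q_y=0$ for every $y$.

Let $\alpha_0$ be the largest amount by which $\partial_\mu^{d-1}$ can lower one of the two entries $K$. It is $i(\mu-a)+j(\mu-b)$ if $i\ge1$, and $(j-1)(\mu-b)$ if $i=0$. In particular $\alpha_0>2M$. So the coefficient of $K^{t+\alpha_0}$ comes only from those terms of $\partial_n\partial_\mu^{d-1}\zm(\bs)$ in which $\partial_n$ deletes an entry $K-\alpha_0$.

Suppose that $i\ge1$. The first $K$ is lowered by $\alpha_0$ only when it absorbs, one at a time, all the small entries on both sides of it. The resulting terms are $(K-\alpha_0,*,a)$, with nonzero coefficient, and possibly $(K-\alpha_0,*)$. The second $K$ gives the mirror images. So the coefficient of $K^{t+\alpha_0}$ in $y^{-a}Q_y$ has the form
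\[
A\sum_{0<x<y}x^{-a}+B\sum_{x>y}x^{-a}+C'y^{-a},\qquad A\ne0 .
\]
As $a\ge2$, this tends to $A\zeta(a)\ne0$ when $y\to\infty$, a contradiction.

Suppose that $i=0$. Since $j-1$ is odd, the relevant terms of $\partial_\mu^{d-1}\zm(\bs)$ are
\[
\kappa_\mu(b)^{j-1}\bigl(\zm(K,b,K-\alpha_0)-\zm(K-\alpha_0,b,K)\bigr).
\]
The entry $b$ cannot be lowered by $t+\alpha_0$, so $\partial_n$ must delete it together with $K-\alpha_0$. The total contribution is $-2\kappa_\mu(b)^{j-1}\kappa_n(K-\alpha_0,b)\,\zm(N')$. Its coefficient has degree exactly $t+\alpha_0$, so $Q_y\ne0$, a contradiction.

This completes the proof of Theorem~\ref{T:main}.\qed

\section{Applications to Eulerian and zeta-like values}\label{S:app}

\subsection{Fixed depth}

\begin{theorem}\label{T:zetalike}
Let $r\ge2$. Apart from the indices $(2n,\dots,2n)$, only finitely many admissible indices $\bs$ of depth $r$ have $\zm(\bs)$ zeta-like. In particular, with finitely many exceptions, if $\zm(s_1,\dots,s_r)$ is zeta-like, then every $s_i$ is even and every $\zm(s_i,\dots,s_r)$ is Eulerian.
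\end{theorem}

\begin{proof}
It suffices to examine the three families of Theorem~\ref{T:main}. For odd $a$ we have $\partial_a\zm(\{a\}^r)=\zm(\{a\}^{r-1})\ne0$. An index in family (b) or (c) is neither constant nor an even palindrome. By Proposition~\ref{P:large}(a), it is not zeta-like once one of its entries is at least $4r^3$.
\end{proof}

The last assertion is the classical counterpart of the truncation results of \cite[\S4]{CPY}.

\subsection{A converse to the parity theorem}
The \emph{true depth} of an element of $\cH$ is the least $e$ such that it is a $\QQ[\zm(2)]$-linear combination of products of motivic MZV's of total depth at most $e$.

\begin{theorem}\label{T:parity}
Let $\bs$ be admissible of depth $r\ge2$, neither constant nor an even palindrome, and suppose that one of its entries is at least $4r^3$. Then the true depth of $\zm(\bs)$ is $r$ if $|\bs|\equiv r\pmod2$, and is at least $r-1$ otherwise.
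\end{theorem}

\begin{proof}
By \eqref{E:removal} and the Leibniz rule, any $e+1$ derivations kill an element of true depth $e$. By Proposition~\ref{P:large}(a), some $r-1$ derivations send $\zm(\bs)$ to a nonzero multiple of $\zm(N')$, where $N'\ge2$ and $N'\equiv|\bs|-r+1\pmod 2$. If $N'$ is odd we may also apply $\partial_{N'}$.
\end{proof}

\subsection{Indices without the entry $1$}
The next theorem has no exceptional set and no bound on the depth.

\begin{theorem}\label{T:noones}
Let $\bs=(s_1,\dots,s_r)$ with $r\ge2$ and $m=\min s_i\ge2$.
\begin{enumerate}
\item[(a)] Suppose that $m$ is even, and that $s_1>m$ or $s_r=m$. Then $\zm(\bs)$ is zeta-like if and only if $\bs$ is constant.
\item[(b)] Suppose that $m$ is odd, and that either $s_1=m$, or $s_1\ne m+2$ and $m+1$ does not occur in $\bs$. Then $\zm(\bs)$ is not zeta-like.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n<2m$ be odd. Then $n<|\bs|$, and $\partial_n\zm(\bs)=\zm(\delta_n\bs)$ because no two entries can be deleted together. For $1\le i<r$ put
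\[
V_i=\zeta(s_1,\dots,s_i+s_{i+1}-n,\dots,s_r)>0 .
\]
Only $V_1$ can diverge, and in that case its coefficient in \eqref{E:delta} is zero. Both $V_{i-1}$ and $V_i$ arise by deleting $s_i$ and multiplying the summand by the $(n-s_i)$-th power of a neighbouring summation variable. It is the larger neighbour for $V_{i-1}$ and the smaller for $V_i$. Hence
\begin{equation}\label{E:mono}
V_{i-1}-V_i\ \text{ has the sign of }\ n-s_i\qquad(1<i<r).
\end{equation}
In \eqref{E:delta}, the two terms which delete an entry $s_i=n$ cancel if $i>1$. For $i=1$ there is one such term, with period $V_1$.

Put $\chi_i=\mathbf 1_{s_i=m}$ and $S_n=\sum_{i<r}(\chi_{i+1}-\chi_i)V_i$. The nonzero terms of $S_n$ alternate in sign. Between a positive term and the next negative one, all entries equal $m$. So for $n>m$ the positive term is strictly the larger in absolute value, by \eqref{E:mono}. If $s_1>m$, the first nonzero term is positive, and therefore $S_n>0$.

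For (b), if $s_1=m$ then $\per\partial_m\zm(\bs)=V_1>0$. Otherwise $\per\partial_{m+2}\zm(\bs)=-\binom{m+1}2S_{m+2}<0$.

For (a), constant indices are Eulerian, so assume that $\bs$ is not constant. With $n=m+1$ we have
\[
\per\partial_{m+1}\zm(\bs)=mS_{m+1}+\mathbf 1_{s_1=m+1}V_1 .
\]
This is positive if $s_1>m$. Suppose then that $s_1=s_r=m$. Pair each negative term of $S_{m+1}$ with the next positive one. The entries between them are at least $m+1$, so by \eqref{E:mono} each pair has nonnegative sum. The sum is positive if one of these entries exceeds $m+1$. We are left with the case where all entries lie in $\{m,m+1\}$.

If $m\ge4$, take $n=m+3<2m$. Then $\per\partial_n\zm(\bs)=\bigl(\kappa_n(m+1)-\kappa_n(m)\bigr)S_n$. The first factor is positive. The second is a nonempty alternating sum of strictly decreasing positive terms, so it is nonzero.

If $m=2$, we use two results of \cite{B12}. First, the $\zm(\bs)$ with entries in $\{2,3\}$ form a basis of $\cH$. Second, Zagier's formula \cite{Z12} holds in $\cH$:
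\[
\zm(\{2\}^b,3,\{2\}^a)=2\sum_{j=1}^{a+b+1}(-1)^j\Bigl(\tbinom{2j}{2a+2}-(1-4^{-j})\tbinom{2j}{2b+1}\Bigr)\zm(2j+1)\,\zm(\{2\}^{a+b+1-j}).
\]
Let $N=|\bs|$. If $N$ is even, $\zm(N)$ is a multiple of the basis element $\zm(\{2\}^{N/2})$, so $\zm(\bs)$ is not zeta-like. If $N$ is odd, the formula and a dimension count show that $\zm(N)$ lies in the span of the basis elements with a single $3$. So a zeta-like $\zm(\bs)$ must have $\bs=(\{2\}^b,3,\{2\}^a)$ with $a,b\ge1$. The coefficient with $j=b+1\le a+b$ is nonzero, because $2j(1-4^{-j})$ is not an integer. Hence $\partial_{2b+3}\zm(\bs)\ne0$, with $2b+3<N$.
\end{proof}

\begin{remark}
The number of indices of weight $N$ without $1$ is the Fibonacci number $F_{N-1}$. All but an exponentially small proportion of them contain a $2$, and $F_{N-4}$ of them have $s_1=2\ne s_r$. So the proportion covered by (a) tends to $3-\sqrt5=0.76\ldots$.
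\end{remark}

\subsection{What remains open}\label{S:open}
The exceptional sets in Theorems~\ref{T:main} and~\ref{T:zetalike} are not empty. For instance $\zm(2,\{1\}^{r-1})=\zm(r+1)$ is zeta-like, and $\zm(\{2\}^b,3,\{2\}^a)$ is reducible. Proposition~\ref{P:large} shows that all entries of an exceptional zeta-like index are less than $4r^3$, unless it is an even palindrome. The same bound holds for exceptional reducible indices other than even palindromes and those of Proposition~\ref{P:one}. In these remaining cases we have proved finiteness without an explicit bound.

For indices without $1$, our results suggest that $(2n,\dots,2n)$ are the only zeta-like indices of depth at least two. This would answer the motivic form of the question of \cite{CPY} in full. We have proved it for the indices of Theorem~\ref{T:noones}, and for all but finitely many of the others in each depth.

\begin{thebibliography}{BBBL98}

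\bibitem[BBB97]{BBB97} J.~M. Borwein, D.~M. Bradley and D.~J. Broadhurst, \emph{Evaluations of $k$-fold Euler/Zagier sums: a compendium of results for arbitrary $k$}, Electron. J. Combin. \textbf{4} (1997), no.~2, R5.

\bibitem[BBBL98]{BBBL98} J.~M. Borwein, D.~M. Bradley, D.~J. Broadhurst and P.~Lison\v{e}k, \emph{Combinatorial aspects of multiple zeta values}, Electron. J. Combin. \textbf{5} (1998), R38.

\bibitem[BG96]{BG96} J.~M. Borwein and R.~Girgensohn, \emph{Evaluation of triple Euler sums}, Electron. J. Combin. \textbf{3} (1996), R23.

\bibitem[B12]{B12} F.~Brown, \emph{Mixed Tate motives over $\ZZ$}, Ann. of Math. \textbf{175} (2012), 949--976.

\bibitem[B21]{B21} F.~Brown, \emph{Depth-graded motivic multiple zeta values}, Compos. Math. \textbf{157} (2021), 529--572.

\bibitem[CPY]{CPY} C.-Y. Chang, M.~A. Papanikolas and J.~Yu, \emph{An effective criterion for Eulerian multizeta values in positive characteristic}, arXiv:1411.0124.

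\bibitem[DT89]{DT89} G.~Duchamp and J.-Y. Thibon, \emph{Le support de l'alg\`ebre de Lie libre}, Discrete Math. \textbf{76} (1989). A second proof is in I.~Michos, arXiv:0807.3519, Theorem~3.2.

\bibitem[GKZ06]{GKZ06} H.~Gangl, M.~Kaneko and D.~Zagier, \emph{Double zeta values and modular forms}, in: Automorphic forms and zeta functions, World Scientific, 2006, 71--106.

\bibitem[GK17]{GK17} I.~Garc\'ia-Marco and P.~Koiran, \emph{Lower bounds by Birkhoff interpolation}, J. Complexity \textbf{39} (2017); arXiv:1507.02015.

\bibitem[IKZ06]{IKZ06} K.~Ihara, M.~Kaneko and D.~Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. \textbf{142} (2006), 307--338.

\bibitem[LRT]{LRT} J.~A. Lara Rodr\'iguez and D.~S. Thakur, \emph{Zeta-like multizeta values for $\mathbb F_q[t]$}, arXiv:1312.4928.

\bibitem[MT]{MT} D.~Ma and K.~Tasaka, \emph{Relationships between multiple zeta values of depths 2 and 3 and period polynomials}, arXiv:1707.08178.

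\bibitem[M25]{Mem25} K.~Memlouk, \emph{The motivic Galois group for a double zeta value}, arXiv:2512.13412.

\bibitem[P17]{P17} E.~Panzer, \emph{The parity theorem for multiple polylogarithms}, J. Number Theory \textbf{172} (2017), 93--113.

\bibitem[T04]{Ts04} H.~Tsumura, \emph{Combinatorial relations for Euler--Zagier sums}, Acta Arith. \textbf{111} (2004), 27--42.

\bibitem[Z12]{Z12} D.~Zagier, \emph{Evaluation of the multiple zeta values $\zeta(2,\dots,2,3,2,\dots,2)$}, Ann. of Math. \textbf{175} (2012), 977--1000.

\end{thebibliography}

\end{document}
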